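\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cali}[1]{\mathscr{#1}}
\newcommand{\dist}{{\rm dist}}
\numberwithin{equation}{section}

\title{A short proof of exponential equidistribution towards the Green current for endomorphisms of $\mathbb P^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Taflin proved that the preimages of a Zariski generic hypersurface under a non-invertible endomorphism of $\mathbb P^k$ approach the Green current at an explicit exponential rate. We give a short proof of his theorem, in which the analysis of multiplicities on singular varieties is replaced by a count of the visits of an orbit near the critical set.
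\end{abstract}

\section{Introduction}\label{sec intro}
Consider a holomorphic map $f:\mathbb P^k\to\mathbb P^k$ of algebraic degree $d\geq2,$ and let $\omega$ be the Fubini--Study form of mass $1.$ The Green current of $f$ is the limit $T$ of the forms $d^{-n}(f^n)^*\omega.$ This positive closed $(1,1)$-current satisfies $f^*T=dT,$ and its local potentials are $\alpha$-H\"older continuous for some $0<\alpha\leq1,$ see \cite{ds-lec}. According to a conjecture of Dinh and Sibony, its powers govern the preimages of most analytic sets.

\begin{conjecture}\label{conj}
For a Zariski generic analytic set $H\subset\mathbb P^k$ of pure codimension $p,$ the currents $d^{-pn}(f^n)^*[H]$ tend to $\deg(H)\,T^p$ at an exponential rate.
\end{conjecture}

The case $p=1$ is due to Taflin, who derived it from a statement on currents \cite[Theorem 1.2]{taflin}. Our purpose is to give a simpler proof of that statement. Recall that a positive closed $(1,1)$-current $S$ of mass $1$ can be written in exactly one way as $T+dd^cu,$ where $u$ is plurisubharmonic modulo $T$ and $\max u=0.$ The function $u$ is called its \textit{dynamical potential}.

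\begin{theorem}[Taflin]\label{th main}
For every $1<\lambda<d$ there is a finite family $\cali A_\lambda$ of periodic irreducible analytic subsets of $\mathbb P^k$ with the following property. Let $S$ be a positive closed $(1,1)$-current of mass $1$ whose dynamical potential satisfies $\|u\|_{L^1(X)}\leq C$ for each $X\in\cali A_\lambda,$ and put $S_n:=d^{-n}(f^n)^*S.$ Then, for $0<\beta\leq2,$ $n\geq0$ and every $(k-1,k-1)$-form $\phi$ of class $\cali C^\beta,$
\begin{equation}\label{eq main}
|\langle S_n-T,\phi\rangle|\leq A\|\phi\|_{\cali C^\beta}\left(\frac{\lambda}{d}\right)^{n\beta/2},
\end{equation}
where $A$ depends only on $f,$ $\lambda,$ $\beta$ and $C.$
\end{theorem}

The theorem applies to $S=\deg(H)^{-1}[H]$ as soon as the hypersurface $H$ contains no member of $\cali A_\lambda.$ Our proof uses only that $\max_Xu\geq-C$ for $X\in\cali A_\lambda,$ so a bound at one point of each $X$ is enough. It gives $A=A_0(1+C)^{\beta/2}$ with $A_0$ independent of $C.$ The family $\cali A_\lambda$ is given by an explicit finite procedure. It differs from the family used in \cite{taflin} and may be larger, see Remark \ref{rem family}.

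For $k=1,$ the convergence goes back to Brolin \cite{brolin}, Lyubich \cite{lyubich} and Freire--Lopes--Ma\~n\'e \cite{flm}. Conjecture \ref{conj} was proved by Dinh and Sibony for points \cite{ds-speed} and for generic maps \cite{ds-superpot}; see also Ahn \cite{ahn} for intermediate codimensions. In bidegree $(1,1),$ convergence without a rate was studied by Forn\ae ss--Sibony \cite{fs}, Favre--Jonsson \cite{fj}, Guedj \cite{guedj}, Dinh--Sibony \cite{ds-equi} and Parra \cite{parra}. We know of no earlier proof of Theorem \ref{th main} in full generality other than Taflin's.

As in \cite{fs,fj,ds-equi,taflin}, we bound the volume of the sublevel sets of $u\circ f^n$ by combining volume estimates for $f$ with exponential integrability. As in \cite{ds-equi,taflin}, we argue by induction over invariant analytic sets $X,$ which may be singular. In \cite{taflin} this has two costs. One needs Lojasiewicz inequalities on $X$ whose exponents are controlled by the local multiplicities of $f_{|X}.$ One also has to extend exponential estimates to a full neighborhood of the set where these multiplicities are large.

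Both steps can be avoided. Let $Z$ be the set where $X$ is singular or $f_{|X}$ is critical. Away from $Z,$ taking a preimage multiplies volumes by a controlled factor. Near $Z,$ it may raise them to some power $\gamma>0,$ which we make no attempt to estimate. Instead, we show that an orbit spends only an arbitrarily small fraction of its time near $Z,$ until it enters a region where the induction hypothesis gives an exponential estimate (Proposition \ref{pro visits}). This is proved by a descent on dimension. The region need not be a full neighborhood of the periodic components of $Z$: the locus that it misses has smaller dimension, and is passed on to the next step of the descent. Thus multiplicities, Dinh's theorem on cocycles \cite{dinh}, the metric study of blow-ups and weakly plurisubharmonic functions all disappear. We rely only on resolution of singularities and on the classical inequalities of Lojasiewicz, Lelong and H\"ormander.

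Several ideas are borrowed. Applying H\"ormander's estimate on a desingularization, at the scale given by the H\"older exponent of $T,$ is Taflin's idea. Lemma \ref{le exp} is a version of the easier part of \cite[Lemmas 4.3, 4.5 and 6.2]{taflin}, and Lemma \ref{le vol} is close to \cite[Lemma 2.7]{taflin}. Both are proved below. The descent from $Y$ to $Y\cap f^{-i}(Y)$ was used by Bell--Ghioca--Tucker \cite{bgt} to count the exact visits of an orbit to a subvariety; related results are in \cite{favre,dinh,gignac}. In dimension one, close returns to critical points were controlled by Denker--Przytycki--Urba\'nski \cite{dpu}, and Hao--Ji \cite{hj} used this to sharpen the speed of equidistribution.

The following conventions are used throughout. A \textit{variety} is a non-empty algebraic subset of pure dimension of a projective space, possibly reducible. We write $\omega$ for the Fubini--Study form of any projective space. For a variety $V$ and a Borel set $K$ we put $|K|_V:=\int_{K\cap V}\omega^{\dim V};$ this counts points when $\dim V=0.$ Balls $B(x,r)$ are open and refer to the chordal distance $\dist([z],[w])=\|z\wedge w\|/(\|z\|\|w\|),$ which is at most $1.$ We set $\dist(x,\varnothing)=1.$ For a subset $Z$ of the variety $V$ under discussion, $Z_t:=\{x\in V\,|\,\dist(x,Z)<t\}.$ The Euclidean ball of center $0$ and radius $r$ is $\mathbb B_r.$ Constants implied by $\lesssim,$ and the meaning of ``$n$ large'', may depend on the varieties, the maps, $\lambda$ and $\beta,$ but not on the functions, Borel sets, points or radii involved.

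\section{Lojasiewicz's inequality and volume estimates}\label{sec vol}
A projective space is a compact real algebraic set, namely the set of orthogonal projections of rank one. With this structure, the distance to an algebraic subset is a semialgebraic function, and holomorphic maps between projective manifolds are semialgebraic. We need Lojasiewicz's inequality only in its qualitative form \cite[Corollary 2.6.7]{bcr}.

\begin{theorem}\label{th loja}
Let $\varphi,\psi\geq0$ be continuous semialgebraic functions on a variety, with $\varphi^{-1}(0)\subset\psi^{-1}(0).$ Then some positive power of $\psi$ is bounded by a constant times $\varphi.$ In particular, if $N$ is large enough, then for every $x$ and every $0<t\leq1/2,$
$$\varphi(x)<t^N\quad\Longrightarrow\quad\psi(x)<t.$$
\end{theorem}

Let $V$ be a variety of dimension $m.$ Lelong's monotonicity theorem \cite[Chapter III]{demailly} gives
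\begin{equation}\label{eq lelong}
r^{2m}\lesssim|B(x,r)|_V\lesssim r^{2m}\qquad\text{for }x\in V,\ 0<r\leq1.
\end{equation}
By the lower bound, an $r$-separated subset of $V$ has $\lesssim r^{-2m}$ points. Hence every set $\Sigma\subset V$ is covered by $\lesssim r^{-2m}$ balls of radius $r$ with centers in $\Sigma.$ If $Z\subset V$ is algebraic of dimension less than $m,$ we cover each component of $Z$ in this way and double the radii. The upper bound in \eqref{eq lelong} then yields
\begin{equation}\label{eq tube}
|Z_t|_V\lesssim t^2.
\end{equation}

\begin{lemma}\label{le vol}
Let $h$ be a holomorphic map from a projective manifold $W$ to $\mathbb P^k.$ Let $V\subset W$ and $Y\subset\mathbb P^k$ be varieties of dimensions $m$ and $l,$ such that $h$ maps each irreducible component of $V$ onto a component of $Y.$ Let $Z$ be the set of points of $V$ where $V$ is singular or $h_{|V}$ has rank less than $l.$ Then there are $N\geq1$ and $0<\gamma<1$ such that, for all Borel sets $K\subset Y$ and all $0<t\leq1/2,$
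\begin{align}
|h^{-1}(K)\setminus Z_t|_V&\leq t^{-N}|K|_Y,\label{eq far}\\
|h^{-1}(K)|_V&\lesssim|K|_Y^\gamma.\label{eq near}
\end{align}
\end{lemma}
\begin{proof}
The set $Z$ is algebraic, and $\dim Z<m$ by Sard's theorem. On $V\setminus Z,$ write $h^*\omega^l\wedge\omega^{m-l}=J\omega^m.$ The function $J$ is positive and semialgebraic. It is bounded because $h^*\omega\lesssim\omega.$ So $\varphi:=J\,\dist(\cdot,Z),$ extended by $0$ on $Z,$ is continuous on $V$ and vanishes only on $Z.$ Theorem \ref{th loja} with $\psi=\dist(\cdot,Z)$ gives $J\geq\varphi\geq t^N$ outside $Z_t.$

The generic fibers of $h_{|V}$ have dimension $m-l$ and bounded degree, hence bounded volume. Integrating along them, we find
$$t^N|h^{-1}(K)\setminus Z_t|_V\leq\int_{V\cap h^{-1}(K)}h^*\omega^l\wedge\omega^{m-l}\lesssim|K|_Y.$$
As $t\leq1/2,$ we obtain \eqref{eq far} by increasing $N.$ Together with \eqref{eq tube}, this gives $|h^{-1}(K)|_V\lesssim t^{-N}|K|_Y+t^2,$ an inequality which is trivial for $t>1/2.$ Taking the infimum over $t>0$ proves \eqref{eq near} with $\gamma=2/(N+2).$
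\end{proof}

\section{Exponential estimates for psh functions}\label{sec exp}
A function $v$ on $\mathbb P^k$ is plurisubharmonic (psh) \textit{modulo} $T$ if $v+g$ is psh for every local potential $g$ of $T.$ Since $T\geq0$ and $f^*T=dT,$ this class is stable under
\begin{equation}\label{eq stable}
v\mapsto sv\quad(0<s\leq1)\qquad\text{and}\qquad v\mapsto d^{-1}v\circ f.
\end{equation}
We use H\"ormander's estimate in its local form \cite[Theorem 4.4.5]{hormander} and in its standard global form \cite{tian}, \cite[Chapter 8]{gz}.

\begin{theorem}\label{th ho}
\emph{(i)} The integrals $\int_{\mathbb B_{1/2}}e^{-w}$ are uniformly bounded over all psh functions $w\leq0$ on $\mathbb B_1\subset\mathbb C^l$ with $w(0)>-1.$

\emph{(ii)} Let $\theta$ be a smooth closed real $(1,1)$-form on a connected compact K\"ahler manifold $W.$ There is $a>0$ such that the integrals $\int_We^{-a(w-\max w)}$ are uniformly bounded over all quasi-psh functions $w$ with $dd^cw+\theta\geq0.$
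\end{theorem}

For each variety $X\subset\mathbb P^k,$ we fix once and for all a desingularization $\pi:\widehat X\to X$ \cite{hironaka}. Here $\widehat X$ is a smooth projective variety, with one connected component for each irreducible component of $X,$ and $\pi$ is the identity if $X$ is smooth. Let $l=\dim X.$ Since $\pi^*\omega\lesssim\omega,$ for every open set $U\subset\widehat X$ and every Borel function $\varphi\geq0$ we have
\begin{equation}\label{eq push}
\int_{\pi(U)}\varphi\,\omega^l\lesssim\int_U(\varphi\circ\pi)\,\omega^l.
\end{equation}

\begin{lemma}\label{le global}
There is $a>0$ such that $\int_Xe^{-av}\omega^l\lesssim1$ for all $v\leq0$ which are psh modulo $T$ and whose maximum on each irreducible component of $X$ is at least $-1.$
\end{lemma}
\begin{proof}
Write $T=\omega+dd^cG$ with $G$ continuous. Apply Theorem \ref{th ho} (ii) to $w=(v+G)\circ\pi$ and $\theta=\pi^*\omega$ on each component of $\widehat X,$ and use \eqref{eq push}.
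\end{proof}

Let $Y\subset X$ be an irreducible algebraic set. Denote by $\widehat Y$ the union of those irreducible components of $\pi^{-1}(Y)$ which $\pi$ maps onto $Y.$ We put
$$\Omega(Y,t):=\pi(\widehat Y_t)\subset X\qquad\text{and}\qquad r_n:=d^{-2n/\alpha},$$
where $\widehat Y_t$ is the $t$-neighborhood of $\widehat Y$ in $\widehat X.$ The next lemma turns a bound for one sublevel set in $Y$ into an exponential estimate on $\Omega(Y,r_n).$

\begin{lemma}\label{le exp}
Let $n$ be large. Let $v\leq0$ be a function on $\mathbb P^k$ such that $d^{-n}v$ is psh modulo $T$ and $|\{v<-1\}|_Y\leq e^{-n^2}.$ Then, uniformly in $v$ and $n,$
$$\int_{\Omega(Y,r_n)}e^{-v/2}\,\omega^l\lesssim1.$$
\end{lemma}
\begin{proof}
Put $r=r_n,$ $\widehat v=v\circ\pi$ and $\Sigma=\{\widehat v\geq-1\}\subset\widehat X.$ Let $V$ be an irreducible component of $\widehat Y.$ By \eqref{eq near} applied to $\pi:V\to Y,$ we have $|V\setminus\Sigma|_V\lesssim e^{-\gamma n^2}$ for some $\gamma>0.$ By \eqref{eq lelong}, a ball of radius $r$ centered in $V$ has volume $\gtrsim r^{2l}=d^{-4ln/\alpha}$ in $V.$ So for $n$ large every such ball meets $\Sigma,$ that is, $\widehat Y\subset\Sigma_r.$ Cover $\Sigma$ by $\lesssim r^{-2l}$ balls $B(z,r)$ with $z\in\Sigma.$ The balls $B(z,3r)$ then cover $\widehat Y_r.$ In view of \eqref{eq push}, it suffices to prove that
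\begin{equation}\label{eq ball}
\int_{\widehat X\cap B(z,3r)}e^{-\widehat v/2}\,\omega^l\lesssim r^{2l}\qquad\text{for }z\in\Sigma.
\end{equation}

By translating the charts of a fixed finite atlas of $\widehat X,$ we get uniformly bi-Lipschitz coordinates centered at $z,$ defined on a ball of fixed radius. In these coordinates $\widehat X\cap B(z,3r)\subset\mathbb B_{br}$ for a constant $b.$ Let $g$ be the composition with $\pi$ of a local potential of $T,$ taken from a fixed finite collection. Its oscillation on $\mathbb B_{2br}$ is $\lesssim r^\alpha=d^{-2n}.$ After adding a constant to $g,$ we therefore have $-1/2\leq d^ng\leq0$ on $\mathbb B_{2br}$ for $n$ large. The function $w:=(\widehat v+d^ng)/2$ is psh on this ball, with $w\leq\widehat v/2\leq0$ and $w(0)\geq-3/4.$ Theorem \ref{th ho} (i), applied to $\zeta\mapsto w(2br\zeta),$ gives \eqref{eq ball}.
\end{proof}

\section{Exceptional sets and visits to the critical set}\label{sec excep}
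Let $X\subset\mathbb P^k$ be a variety of dimension $l$ which is \textit{invariant}, i.e. $f(X)=X.$ As $f$ is finite, it permutes the irreducible components of $X.$ Lemma \ref{le vol} thus applies with $h=f$ and $V=Y=X.$ From now on, $Z,$ $N$ and $\gamma$ denote the set and the constants that it provides.

Fix $\epsilon>0.$ We define algebraic sets $Z=Z^0\supset Z^1\supset\cdots$ as follows. Suppose that $Z^s$ is defined and has $q_s$ irreducible components, and put $L_s:=\lceil kq_s/\epsilon\rceil.$ To each component $Y$ of $Z^s$ we attach an algebraic subset $Y'\subset Y.$
\begin{itemize}
\item If $Y$ is periodic, $Y'$ is the union of the images of those irreducible components of $\pi^{-1}(Y)$ which are not mapped onto $Y.$ Thus $\pi^{-1}(Y)=\widehat Y\cup\pi^{-1}(Y').$
\item If $Y$ is not periodic, $Y':=Y\cap\bigcup_{i=1}^{L_s}f^{-i}(Y).$
\end{itemize}
In both cases $Y'\neq Y.$ In the first, this is because $Y$ is irreducible. In the second, $Y'=Y$ would give $f^i(Y)\subset Y$ for some $i\geq1,$ hence $f^i(Y)=Y$ since $f$ is finite.

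Let $Z^{s+1}$ be the union of the sets $Y'.$ The dimension drops at each step, so $Z^l=\varnothing.$ Let $\cali P$ be the finite family of all periodic components of the sets $Z^s,$ and put
$$\Omega(t):=\bigcup_{Y\in\cali P}\Omega(Y,t).$$
The key point of the paper is that an orbit which avoids $\Omega(t)$ is rarely close to $Z.$

\begin{proposition}\label{pro visits}
There are constants $M\geq1$ and $q\geq0$ with the following property. Let $0<t\leq1/2,$ $j\geq0$ and $x\in X.$ If $f^i(x)\notin\Omega(t)$ for $0\leq i<j,$ then
$$\#\{0\leq i<j\,|\,f^i(x)\in Z_{t^M}\}\leq\epsilon j+q.$$
\end{proposition}
\begin{proof}
There is $R\geq1$ such that, for all $0<\rho\leq1/2,$ all $s<l$ and all components $Y$ of $Z^s,$
\begin{align}
Y_{\rho^R}&\subset\Omega(\rho)\cup Y'_\rho&&\text{if $Y$ is periodic},\label{eq per}\\
Y_{\rho^R}\cap f^{-i}(Y_{\rho^R})&\subset Y'_\rho&&\text{if $Y$ is not periodic and }1\leq i\leq L_s.\label{eq nonper}
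\end{align}
Indeed, these are finitely many instances of Theorem \ref{th loja}. For \eqref{eq per}, use the surjectivity of $\pi$ and the functions on $\widehat X$
$$\varphi(z)=\dist(\pi(z),Y),\qquad\psi(z)=\min\big(\dist(z,\widehat Y),\dist(\pi(z),Y')\big).$$
For \eqref{eq nonper}, use the functions on $X$
$$\varphi(y)=\max\big(\dist(y,Y),\dist(f^i(y),Y)\big),\qquad\psi(y)=\dist(y,Y').$$

Put $M=R^l$ and $t_s=t^{R^{l-s}},$ so that $t_s=t_{s+1}^R$ and $t_l=t.$ Let $U_s$ be the $t_s$-neighborhood of $Z^s$ in $X.$ Then $U_0=Z_{t^M}$ and $U_l=\varnothing,$ so every point of $U_0$ lies in $U_s\setminus U_{s+1}$ for some $s<l.$

Fix $s<l$ and a component $Y$ of $Z^s.$ Consider the times $i<j$ at which $f^i(x)\in Y_{t_s}\setminus U_{s+1},$ and take $\rho=t_{s+1}$ above. If $Y$ is periodic, there is no such time, by \eqref{eq per} and because $\Omega(t_{s+1})\subset\Omega(t).$ If $Y$ is not periodic, two such times differ by more than $L_s,$ by \eqref{eq nonper}. So there are at most $j/L_s+1\leq\epsilon j/(kq_s)+1$ of them. Summing over $Y$ and over $s<l\leq k$ gives the result with $q=\sum_sq_s.$
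\end{proof}

We now define a finite family $\cali B_\lambda(X)$ of periodic irreducible sets, for every invariant variety $X$ and every $\lambda>1,$ by induction on $\dim X.$ Define $\delta>1$ and $\epsilon>0$ by
\begin{equation}\label{eq param}
\delta^3=\lambda,\qquad\gamma^\epsilon=\delta^{-1},
\end{equation}
and let $\cali P$ be the family attached to $X$ and $\epsilon.$ It is empty if $\dim X=0.$ For $Y\in\cali P,$ the cycle $O(Y):=\bigcup_{i\geq0}f^i(Y)$ is an invariant variety of dimension less than $\dim X.$ We set
$$\cali B_\lambda(X):=\{\text{irreducible components of }X\}\cup\bigcup_{Y\in\cali P}\cali B_\delta(O(Y)).$$
Finally, $\cali A_\lambda$ consists of the members of $\cali B_\lambda(\mathbb P^k)$ which contain no other member.

\begin{remark}\label{rem family}
\rm Each member of $\cali A_\lambda$ other than $\mathbb P^k$ has an iterate inside the critical set of $f.$ In particular, $\cali A_\lambda=\{\mathbb P^k\}$ when the critical set contains no periodic irreducible set. For $k=1,$ the proper members of $\cali B_\lambda(\mathbb P^1)$ are all the superattracting periodic points. The family of \cite{taflin}, which is defined through asymptotic multiplicities, keeps only the cycles of period $p$ and local degree at least $\lambda^p.$ We make no claim about that particular family.
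\end{remark}

\section{Equidistribution speed}\label{sec equi}
For an invariant variety $X$ and $\lambda>1,$ let $\cali F_\lambda(X)$ be the set of functions $u\leq0$ on $\mathbb P^k$ which are psh modulo $T$ and satisfy $\max_Yu\geq-1$ for all $Y\in\cali B_\lambda(X).$ The statement that we prove by induction is the following.

\begin{theorem}\label{th sublevel}
Let $X\subset\mathbb P^k$ be an invariant variety and let $\lambda>1.$ There is $n_0$ such that, for all $n\geq n_0,$ $0\leq m\leq n$ and $u\in\cali F_\lambda(X),$
$$|\{u\circ f^m<-\lambda^n\}|_X\leq e^{-n^2}.$$
\end{theorem}

Let us first deduce the main result from it.

\begin{proof}[Proof of Theorem \ref{th main}]
The volume of $X\in\cali A_\lambda$ is its degree, which is at least $1,$ so the hypothesis gives $\max_Xu\geq-C.$ Every member of $\cali B_\lambda(\mathbb P^k)$ contains a member of $\cali A_\lambda.$ Hence $u/(1+C)\in\cali F_\lambda(\mathbb P^k),$ by \eqref{eq stable}. By Theorem \ref{th sublevel} with $m=n,$ Lemma \ref{le exp} applies to $v=(1+C)^{-1}\lambda^{-n}u\circ f^n$ with $X=Y=\mathbb P^k.$ Thus, for $n$ larger than a constant independent of $S$ and $C,$
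\begin{equation}\label{eq final exp}
\int_{\mathbb P^k}\exp\left(\frac{|u\circ f^n|}{2(1+C)\lambda^n}\right)\omega^k\lesssim1.
\end{equation}
Put $\sigma:=(1+C)(\lambda/d)^n.$ By \eqref{eq final exp}, the function $u_n:=d^{-n}u\circ f^n$ is $O(\sigma)$ in every $L^p(\mathbb P^k)$ with $1\leq p<\infty.$ Now $S_n-T=dd^cu_n,$ and the currents $S_n$ and $T$ have mass $1.$ Therefore
$$|\langle S_n-T,\phi\rangle|\lesssim\sigma\|\phi\|_{\cali C^2}\qquad\text{and}\qquad|\langle S_n-T,\phi\rangle|\lesssim\|\phi\|_{\cali C^0}.$$
The second bound holds for all $n,$ and it implies the first for the finitely many $n$ excluded above.

It remains to interpolate. If $\sigma\geq1,$ the second bound gives $|\langle S_n-T,\phi\rangle|\lesssim\sigma^{\beta/2}\|\phi\|_{\cali C^\beta}.$ If $\sigma<1,$ put $\eta=\sigma^{1/2}.$ A partition of unity and convolution with an even kernel at scale $\eta$ give a form $\phi_\eta$ with
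$$\|\phi-\phi_\eta\|_{\cali C^0}\lesssim\eta^\beta\|\phi\|_{\cali C^\beta}\qquad\text{and}\qquad\|\phi_\eta\|_{\cali C^2}\lesssim\eta^{\beta-2}\|\phi\|_{\cali C^\beta}.$$
Applying the first bound to $\phi_\eta$ and the second to $\phi-\phi_\eta,$ we reach the same conclusion. This is \eqref{eq main} with $A=A_0(1+C)^{\beta/2}.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th sublevel}]
We argue by induction on $l=\dim X,$ for all $\lambda>1$ at once. If $l=0,$ then $u\geq-1$ on $X=f^m(X),$ and the sublevel set does not meet $X.$

Assume that $l\geq1.$ Let $\delta,$ $\epsilon$ and $\cali P$ be as in the definition of $\cali B_\lambda(X),$ and let $M,q$ be given by Proposition \ref{pro visits}. Take $n$ large, $0\leq m\leq n$ and $u\in\cali F_\lambda(X).$ We will follow each point of the sublevel set until it enters $\Omega(r_n),$ or until time $m.$ It then lies in one of the sets
\begin{align*}
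K_j&:=\Omega(r_n)\cap\{u\circ f^{m-j}<-\lambda^n\}\qquad(0\leq j<m),\\
K_m&:=X\cap\{u<-\lambda^n\}.
\end{align*}

We first show that these sets are very small. Let $Y\in\cali P,$ $j<m$ and $v=\delta^{-n}u\circ f^{m-j}.$ By \eqref{eq stable}, $d^{-n}v$ is psh modulo $T.$ Since $u\in\cali F_\delta(O(Y)),$ the induction hypothesis gives $|\{v<-1\}|_Y\leq e^{-n^2}.$ So Lemma \ref{le exp} applies, and summing over $Y$ we get $\int_{\Omega(r_n)}e^{-v/2}\omega^l\lesssim1.$ As $v<-\delta^{2n}$ on $K_j,$ it follows that $|K_j|_X\lesssim\exp(-\delta^{2n}/2).$ For the last set, Lemma \ref{le global} gives $|K_m|_X\lesssim\exp(-a\delta^{3n}).$ Hence, for $n$ large,
\begin{equation}\label{eq target}
|K_j|_X\leq\exp(-\delta^{2n}/3)\qquad\text{for }0\leq j\leq m.
\end{equation}

Now let $x\in X$ satisfy $u(f^m(x))<-\lambda^n.$ Let $j$ be the first time in $\{0,\ldots,m-1\}$ with $f^j(x)\in\Omega(r_n),$ and let $j=m$ if there is none. Then $f^j(x)\in K_j.$ Put $\tau=r_n^M$ and
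$$I:=\{0\leq i<j\,|\,f^i(x)\in Z_\tau\}.$$
Proposition \ref{pro visits} gives $\#I\leq\epsilon n+q.$ By \eqref{eq param}, this means that
\begin{equation}\label{eq loss}
\gamma^{\#I}\geq\gamma^q\delta^{-n}.
\end{equation}
Call $(j,I)$ the \textit{itinerary} of $x.$ At most $(n+1)2^n$ itineraries occur.

Fix one of them. Define $P_j:=K_j$ and, for $i=j-1,\ldots,0,$
$$P_i:=\begin{cases}X\cap f^{-1}(P_{i+1})&\text{if }i\in I,\\ \big(X\cap f^{-1}(P_{i+1})\big)\setminus Z_\tau&\text{if }i\notin I.\end{cases}$$
Every point with this itinerary belongs to $P_0.$ For $n$ large, $\tau^{-N}$ exceeds the constant implied in \eqref{eq near}. So Lemma \ref{le vol} gives
$$|P_i|_X\leq\tau^{-N}|P_{i+1}|_X^\gamma\quad\text{if }i\in I,\qquad|P_i|_X\leq\tau^{-N}|P_{i+1}|_X\quad\text{if }i\notin I.$$
We combine these $j\leq n$ inequalities, using $\gamma<1$ and $\tau^{-N}\geq1.$ With \eqref{eq target} and \eqref{eq loss}, we obtain
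$$|P_0|_X\leq\tau^{-Nn}\,|K_j|_X^{\gamma^{\#I}}\leq d^{2MNn^2/\alpha}\exp(-\gamma^q\delta^n/3).$$
Summing over the itineraries,
$$|\{u\circ f^m<-\lambda^n\}|_X\leq(n+1)\,2^n\,d^{2MNn^2/\alpha}\exp(-\gamma^q\delta^n/3).$$
The right-hand side does not depend on $u$ or $m.$ Since $\delta>1,$ it is at most $e^{-n^2}$ for $n$ large.
\end{proof}

\end{document}
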